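\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TP}{\textsc{TwoPrices}}

\title{The Cost of Perfect Fairness for Myopic Agents\\ under Partial Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers payments to a myopic agent who faces a $k$-armed bandit. The principal sees the agent's choices but none of the rewards. With probability $1-\delta$, no arm may be favored over an equal or better arm in any of $T$ rounds. \citet{K17} achieved this at sublinear cost for $k=2$ and stated an $\Omega(T)$ lower bound for $k\ge3$. We show that the optimal cost is
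\[
\Theta\bigl(\min\{T,\ \sqrt{k^5T}/\delta\}\bigr)
\]
for every $k\ge3$, every $T$, and every $\delta$ below an absolute constant. The optimal regret has the same order. Thus the linear lower bound holds when $\delta=O(\sqrt{k^5/T})$ but is false for fixed $k$ and $\delta$. We also show that $O(k\log\log(k/\delta))$ unfair rounds suffice to match the $\tilde O(\sqrt{k^3T})$ cost known under full information. The previous bound was $O(k^2\log(k/\delta))$ rounds, and we prove that for $\delta=1/k$ a nearly linear number is necessary.
\end{abstract}

\section{Introduction}

A lending or rental platform may be held responsible for discrimination even though its users make every individual decision. Each user cares about one transaction and picks the applicant who currently looks best. The platform can influence that choice with a subsidy, but it often cannot see how past transactions turned out. It must then decide what to pay without knowing the estimates that its payments are meant to offset.

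\citet{K17} model this problem as a stochastic bandit. In each round an agent chooses the arm with the largest sum of empirical mean and payment. The principal who sets the payments wants the choice probabilities to be fair in the sense of \citet{J16}: one arm may be more likely than another only if its true mean is strictly larger. With \emph{full information}, meaning access to the rewards, Kannan et al.\ make every round fair at cost $\tilde O(\sqrt{k^3T})$. With \emph{partial information}, the principal sees only which arms are chosen.

The difficulty with partial information is that the principal learns only from offers that might be refused, and such offers endanger fairness. Two arms with equal means will have slightly different estimates. A payment that suffices for one of them and not for the other treats them unequally. Kannan et al.\ concluded that with three or more arms, a principal who insists on fairness in every round can never afford to learn.

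We show that the principal can learn safely by choosing the payment level at random and then keeping it fixed. On any given instance, few levels separate a pair of nearly equal arms. We determine, up to a constant factor, what the principal must spend.

\subsection{Our Results}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & \citet{K17} & This paper\\
\hline
No unfair rounds & cost $\Omega(T)$ (as stated) & cost $\Theta(\min\{T,\sqrt{k^5T}/\delta\})$\\
\hline
Few unfair rounds & $O(k^2\log(k/\delta))$ rounds & $O(k\log\log(k/\delta))$ rounds\\
 & cost $O(\sqrt{k^3T\log(T/\delta)})$ & cost $O(\sqrt{k^3T\log(k/\delta)})$\\
\hline
$g\le ck$ unfair rounds & --- & cost $\tilde\Omega(\min\{T,\ \min\{k/g,1/\delta\}\sqrt{k^3T}\})$\\
\hline
\end{tabular}
\caption{Classic bandits with $k\ge3$ arms and partial information. Our lower bounds take $\delta$ and $c$ to be below absolute constants.}
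\label{tab}
\end{table}

Table~\ref{tab} compares our bounds with the earlier ones. Our main result is that the minimax cost of fairness in every round is $\Theta(\min\{T,\sqrt{k^5T}/\delta\})$, and that the same holds for regret (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The upper bound holds for all $\delta\in(0,1)$ and all reward distributions on $[0,1]$. The lower bound needs $\delta\le\delta_0$, for a small absolute constant that we have not optimized. For long horizons, hiding the rewards from the principal therefore multiplies the cost by $\tilde\Omega(k/\delta)$.

Our upper bound contradicts Theorem~3.1 of \citet{K17}, under the same model and definition of fairness. The gap is in the proof of their Lemma~3.3. That proof takes the first payment distribution whose largest payment might be refused, and builds an instance on which this distribution is unfair. The distribution does not depend on the instance. It can, however, depend on earlier payments, so it is random, and so is the instance built from it. Fairness bounds the failure probability only on each \emph{fixed} instance. Our lower bound recovers their conclusion for $\delta\le\min\{\delta_0,\sqrt{k^5/T}\}$.

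When some unfair rounds are allowed, we improve both the number of such rounds and the cost in their Theorem~4.2 (Theorem~\ref{thm:few}). We also show that the new dependence on $k$ is optimal up to logarithmic factors (Theorem~\ref{thm:fewlower}).

\subsection{Related Work}

The closest work is \citet{K17}, and we know of no later improvement of its partial information bounds. We take three ideas from it: an offer that is always accepted reveals nothing, noisy arms with equal means obstruct fairness, and a sequence of rising payments can find the top group of arms. \citet{J16} introduced the fairness notion. Their lower bound uses a chain of arms in which neighbors might be tied, and both of our lower bounds contain such a chain. \citet{ZW26} give sharp regret bounds for fair contextual learners who see the rewards and choose the arms themselves.

Paying myopic agents to explore was studied by \citet{F14} and \citet{WH18}. \citet{S24} and \citet{LR25} consider principals who cannot see the agent's rewards, and the latter also eliminate an arm when a bonus for it is refused. These papers place no fairness constraint on the choice probabilities.

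Random thresholds are a standard way to make a decision insensitive to sampling noise. We borrow the idea from replicable learning \citep{I22}, which has also been studied for bandits \citep{E23,Ko24,DB26}. There the learner holds the estimates and can round them. Here the agent uses unrounded estimates that the principal never sees. The schedule in Section~\ref{sec:few} follows the doubly exponential grids used for bandits with few switches or batches \citep{C13,P16}.

\section{Preliminaries}

\subsection{The Agent and the Principal}

An \emph{instance} gives each arm $i\in[k]$ a reward distribution on $[0,1]$ with mean $\mu_i$. We fix a best arm $i^*$, write $\mu^*$ for its mean, and call $\mu^*-\mu_i$ the \emph{gap} of arm $i$. We think of the independent rewards of each arm as drawn in advance, and write $\bar X_{i,n}$ for the average of the first $n$ rewards of arm $i$. The agent starts with one sample of each arm. Its estimate $\hat\mu_i^t$ is the average of the samples of arm $i$ seen before round $t$.

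A \emph{payment scheme} knows $k$, $T$ and $\delta$. In round $t$ it draws $p^t\in\mathbb{R}_+^k$ from a distribution $\D^t$ determined by the earlier payment vectors and the earlier choices. The agent chooses an arm $i^t$ maximizing $\hat\mu_i^t+p_i^t$. Ties go to the larger payment, and remaining ties are broken uniformly at random. The \emph{cost} is $\sum_tp^t_{i^t}$ and the \emph{regret} is $\sum_t(\mu^*-\mu_{i^t})$.

\subsection{Fairness}

\begin{definition}
A distribution $\pi$ on arms is \emph{fair for $\mu$} if $\pi_i>\pi_j$ implies $\mu_i>\mu_j$. Round $t$ is fair if the conditional law of $i^t$, given all earlier payments, choices and rewards, is fair for $\mu$. A scheme is \emph{$(g,\delta)$-fair} if on every instance, with probability at least $1-\delta$, at most $g$ rounds are unfair.
\end{definition}

\subsection{Basic Tools}

The following three lemmas are standard. Their short proofs are in Appendix~\ref{app}.

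\begin{lemma}\label{lem:dev}
Let $e_i(N)=\sup_{n\ge N}|\bar X_{i,n}-\mu_i|$. Then $\P[e_i(N)>\lambda]\le2\exp(-2N\lambda^2)$ for $\lambda>0$, and $\E\,e_i(N)\le1.26/\sqrt N$.
\end{lemma}

\begin{lemma}\label{lem:coupon}
If we draw uniformly from $m$ items until each has appeared $q\ge m$ times, the expected number of draws is at most $2mq$.
\end{lemma}

An \emph{offer} is a payment vector together with a uniformly random order for breaking the remaining ties. An offer and a vector $x$ of estimates determine which of any two arms \emph{beats} the other, and hence the \emph{winner} at $x$. For a fixed payment distribution, let $\pi(x)$ be the law of the winner at $x$. Write $x\equiv x'$ if almost every offer has the same winner at $x$ and at $x'$. When the distribution is $\D^t$ we write $\pi^t$ and $\equiv_t$. Let $\one_i$ denote the $i$th unit vector.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
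\item[(a)] For each offer, the set of $x$ at which a given arm wins is convex.
\item[(b)] $\langle\pi(x')-\pi(x),\,x'-x\rangle\ge0$, with equality if and only if $x\equiv x'$.
\item[(c)] Let $x'=x+\lambda\one_i$ with $\lambda>0$. Then $\pi_j(x')\le\pi_j(x)$ for all $j\ne i$, and $\pi_i(x')>\pi_i(x)$ unless $x\equiv x'$.
\end{enumerate}
\end{lemma}

\section{A Principal with Partial Information Can Make Every Round Fair}

\begin{theorem}\label{thm:upper}
For all $k\ge2$, $T\ge1$ and $\delta\in(0,1)$ there is a $(0,\delta)$-fair scheme whose expected cost and expected regret are $O(\min\{T,\sqrt{k^5T}/\delta\})$ on every instance.
\end{theorem}

A random payment level is not enough on its own. If we subsidize one arm and the agent refuses, the agent takes the empirically best arm, which is unfair to any arm tied with it. So we also choose the fallback. Suppose that the estimates of the remaining arms are within $2c$ of the largest estimate. We offer $2c$ for a random arm $a$ and $c$ for a random arm $b$. No unpaid arm can win, and the choice reveals whether $\hat\mu_b-\hat\mu_a>c$. For a random $c$, all these comparisons are likely to agree with the comparisons of the true means. They then let us halve $c$.

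Figure~\ref{fig} gives the scheme. For an integer $R\ge0$ it uses
\[
\Lambda=20k^2/\delta,\qquad n_0=1,\qquad n_r=\bigl\lceil\Lambda^2\,4^r\,2^{(R-r)/2}\bigr\rceil\quad(1\le r\le R).
\]
The factor $2^{(R-r)/2}$ makes the early phases safer. This is what avoids logarithmic factors.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Draw $\theta$ uniformly from $(1,2]$. Set $c_r=\theta2^{-r}$ and $A_0=[k]$.
\item In each round of phase $r=0,\dots,R$, draw $(a,b)$ uniformly from $A_r\times A_r$. Offer $2c_r$ for $a$, offer $c_r$ for $b$ if $b\ne a$, and offer $0$ for all other arms. If the agent does not choose $a$, mark $a$.
\item Phase $r<R$ ends when every pair has been drawn at least $\lceil n_{r+1}/|A_r|\rceil$ times in it. Let $A_{r+1}$ be the unmarked arms of $A_r$. If there are none, pay nothing from then on. Phase $R$ continues to the horizon.
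\end{enumerate}
\end{minipage}}
\caption{The scheme $\TP(\delta,R)$.}
\label{fig}
\end{figure}

The first payment vector reveals $\theta$, and each payment vector reveals $(a,b)$. So the scheme has no hidden state, and from round $2$ on its fairness is judged \emph{conditionally on $\theta$}. Round $1$ is uniform for every $\theta$. An unmarked arm was chosen whenever it was drawn as $a$. Hence, on every run, each arm of $A_r$ has at least $n_r$ samples when phase $r$ starts.

Let $G$ be the event that
\[
\bigl|\,c_r-|\mu_i-\mu_j|\,\bigr|>e_i(n_r)+e_j(n_r)\qquad\text{for all }1\le r\le R\text{ and all }i\ne j.
\]
Let $Q=\sum_t\max_ip_i^t$, which bounds the cost.

\begin{lemma}\label{lem:good}
We have $\P[G]\ge1-\delta$. On $G$, every round is fair, $A_r$ is the set of arms with gap at most $2c_r$, and the estimate of each removed arm stays below that of $i^*$ however the arms are sampled afterwards.
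\end{lemma}

\begin{lemma}\label{lem:regret}
The expected regret of $\TP(\delta,R)$ is at most $2\,\E Q+k\sqrt T+O(T2^{-R})$.
\end{lemma}

We derive the theorem first and then prove Lemma~\ref{lem:good}. Lemma~\ref{lem:regret}, which also accounts for the runs outside $G$, is proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fairness is given by Lemma~\ref{lem:good}. Payments in phase $r$ are at most $2^{2-r}$, so $Q\le4T$. By Lemma~\ref{lem:coupon}, phase $r<R$ has expected length at most $4kn_{r+1}$. The phases before $R$ therefore contribute at most
\begin{equation}\label{eq:prefix}
\sum_{r<R}2^{2-r}\cdot4kn_{r+1}=O\Bigl(k\Lambda^2\sum_{r<R}2^{(R+r)/2}\Bigr)=O(k\Lambda^22^R)
\end{equation}
to $\E Q$. Phase $R$ contributes at most $4T2^{-R}$.

Take the least $R\ge0$ with $2^R\ge\sqrt{T/k}/\Lambda$. Then $T2^{-R}\le\Lambda\sqrt{kT}$. If $R=0$ the sum in \eqref{eq:prefix} is empty, and otherwise $k\Lambda^22^R\le2\Lambda\sqrt{kT}$. So $\E Q=O(\Lambda\sqrt{kT})=O(\sqrt{k^5T}/\delta)$. The regret bound follows from Lemma~\ref{lem:regret} and the trivial bound $T$.
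\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
The number $c_r$ is uniform on an interval of length $2^{-r}$ and is independent of the reward sequences. Given those sequences, the condition for $r$ and $\{i,j\}$ fails with probability at most $2^{r+1}(e_i(n_r)+e_j(n_r))$. By Lemma~\ref{lem:dev},
\[
1-\P[G]\le\sum_{r=1}^R\frac{3k^22^r}{\sqrt{n_r}}\le\frac{3\delta}{20}\sum_{s\ge0}2^{-s/4}<\delta .
\]
Now assume $G$. Whenever arms $i$ and $j$ both have at least $n_r$ samples,
\begin{equation}\label{eq:compare}
\hat\mu_j-\hat\mu_i>c_r\quad\Longleftrightarrow\quad\mu_j-\mu_i>c_r .
\end{equation}
This also holds for $r=0$, since $c_0>1$.

We use induction on $r$. The description of $A_0$ is correct. Suppose that $A_0,\dots,A_r$ are as described. An arm removed after phase $s<r$ has gap larger than $c_s$, and both it and $i^*$ have at least $n_s$ samples. By \eqref{eq:compare}, its estimate remains below that of $i^*$.

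Consider a round of phase $r$ with pair $(a,b)$. We claim that $\hat\mu_j\le\hat\mu_a+2c_r$ for every arm $j$. This is clear for $r=0$. For $r\ge1$ and $j\in A_{r-1}$, we have $\mu_j-\mu_a\le2c_r=c_{r-1}$, so it follows from \eqref{eq:compare} for $r-1$. Every other arm has a smaller estimate than $i^*\in A_{r-1}$, which proves the claim.

Thus $a$ beats all unpaid arms. By \eqref{eq:compare}, the agent chooses $b$ if $\mu_b-\mu_a>c_r$ and chooses $a$ otherwise. An arm $i\in A_r$ is therefore chosen with probability
\[
\frac{|\{j\in A_r:\mu_j\le\mu_i+c_r\}|+|\{j\in A_r:\mu_j<\mu_i-c_r\}|}{|A_r|^2}.
\]
This is a nondecreasing function of $\mu_i$, and the same function for all $i\in A_r$. Arms outside $A_r$ have strictly smaller means and probability zero. So the round is fair.

Every pair $(a,i^*)$ is drawn in a completed phase. The marked arms are thus exactly those with gap larger than $c_r=2c_{r+1}$, which completes the induction.
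\end{proof}

\section{A Matching Lower Bound for Three or More Arms}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta_0>0$ such that, for all $k\ge3$, $T\ge1$ and $\delta\in(0,\delta_0]$, there is an instance on which every $(0,\delta)$-fair scheme has expected cost and expected regret $\Omega(\min\{T,\sqrt{k^5T}/\delta\})$.
\end{theorem}

We study the smallest lead that the scheme ever gives to its largest payment. The estimates carry noise of order $\epsilon\approx\sqrt{k/T}$. We show that if the smallest lead falls in a given interval of length about $k^2\epsilon$, then the scheme is unfair with constant probability on a random instance that depends only on that interval. Each such interval can therefore have probability only $O(\delta)$. So the lead is usually at least of order $k^2\epsilon/\delta$.

Fix a $(0,\delta)$-fair scheme. Rank the arms of an offer by payment, using its tie-breaking order. The first two are its \emph{favorite} and its \emph{runner-up}, and the difference of their payments is its \emph{margin}. The favorite wins every tie in which it takes part.

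The \emph{reference run} is the run of the scheme when all rewards equal $1/2$. In this section $\D^t$, $\pi^t$ and $\equiv_t$ always refer to this run. We subtract $1/2$ from all means and estimates, so the reference estimates are $0$ and the favorite always wins. Let $M$ be the minimum, over $t\le T$, of the essential infimum of the margin under $\D^t$. Note that $M$ is random. Put
\[
\epsilon=\min\Bigl\{\frac{\delta}{k^2},\ \frac1{16}\sqrt{\frac kT}\Bigr\},\qquad N=\frac1{64\epsilon^2},\qquad \Delta=\frac{k^2\epsilon}{128},\qquad\delta_0=2^{-24}.
\]
The reference run is \emph{regular} if $\pi^t(0)$ is uniform for every $t$ and no arm gets more than $N$ samples.

\begin{lemma}\label{lem:window}
For every $y\in[0,1/8]$, the probability that the reference run is regular and $y\le M<y+\Delta$ is at most $2^{21}\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By fairness, all $\pi^t(0)$ are uniform with probability at least $1-\delta$. While they are uniform, the choices can be coupled with independent uniform draws. Since $N\ge\max\{4T/k,8k\}$, Chebyshev's inequality gives $\P[1+\mathrm{Bin}(T,1/k)>N]\le1/N\le1/(8k)$. So the run is regular with probability at least $7/8-\delta$.

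Let $J=\lfloor\delta_0/\delta\rfloor$ and $C=J\Delta$. Then $C\le1/8$ and $C=\Omega(\min\{1,\sqrt{k^5/T}/\delta\})$. Apply Lemma~\ref{lem:window} with $y=0,\Delta,\dots,(J-1)\Delta$. With probability at least $3/4-\delta$, the run is regular and $M\ge C$.

Consider the instance with deterministic rewards in which arm $1$ has mean $C$ and the others have mean $0$. Run the scheme with the same randomness as in the reference run. On the event just described the favorite almost surely wins every round, so the two runs coincide. Every round then costs at least $C$ and has conditional expected regret $(1-1/k)C$.
\end{proof}

\subsection{Sampling Noise Turns Near Misses into Unfair Rounds}

A vector $x$ is \emph{invisible} in round $t$ if $x\equiv_t0$, and \emph{visible} otherwise. We use instances in which each arm $j$ is either deterministic or \emph{noisy}. A noisy arm has rewards $\mu_j\pm1/4$ with equal probability. We call the instance \emph{twinned} if each noisy arm has a \emph{twin}, that is, another arm with the same mean.

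Draw the rewards of such an instance $\mu$ independently of the reference run. Let $x^t$ be the estimates that the agent would hold in round $t$ after making the choices of the reference run. The \emph{risk} $\rho(\mu)$ is the conditional probability, given the reference run, of the following event: for some $t$, each $x^{t'}$ with $t'<t$ is invisible in round $t'$, and $\pi^t(x^t)$ is unfair for $\mu$.

Run the scheme on $\mu$ with the randomness of the reference run. Almost surely the two runs have the same payments and choices before the first round in which $x^t$ is visible. On the event above, the run on $\mu$ thus has an unfair round. Therefore
\begin{equation}\label{eq:risk}
\E\,\rho(\mu)\le\delta\qquad\text{for every fixed twinned instance }\mu .
\end{equation}

\begin{lemma}\label{lem:noise}
Fix a regular reference run and a twinned instance $\mu$. Let $z$ satisfy $|z_j-\mu_j|\le\epsilon$ for noisy arms and $z_j=\mu_j$ for the others. If $z$ is invisible in all rounds before $\tau$ and $\pi^\tau(z)$ is unfair for $\mu$, then $\rho(\mu)\ge1/128$.
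\end{lemma}

\begin{proof}
Let $\tau'$ be the first $t\le\tau$ with $\mu\not\equiv_tz$, or $\tau'=\tau$ if there is none. Then $\mu$ is invisible before $\tau'$.

Multiplying the whole noise sequence of arm $j$ by an independent uniform sign $s_j$ preserves its law. So we may write $x_j^t=\mu_j+s_j\xi_j^t$, where $\xi^t_j$ is the average noise before this multiplication and is $0$ for deterministic arms. Condition on $\xi$. As the signs vary, $x^t$ ranges over the vertices of a box centered at $\mu$. Call round $t$ \emph{split} if these vertices are not all equivalent under $\equiv_t$. If it is not split, then every point of the box is equivalent to $\mu$, by Lemma~\ref{lem:mono}(a).

We claim that if some round up to $\tau'$ is split, then at least a quarter of the sign vectors produce the event that defines $\rho(\mu)$. Let $t$ be the first split round. For all signs, the estimates are invisible before $t$. Say that arm $j$ is \emph{up} if $x_j^t=\mu_j+|\xi_j^t|$. Take an offer whose winner is not the same at all vertices, and let $a$ be its winner when all arms are up. Then $a$ wins whenever it is up. Hence $\xi_a^t\ne0$, and some arm $b$ beats $a$ whenever $b$ is up and $a$ is not.

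Some pair $(a,b)$ arises in this way from a set of offers of positive probability. Arm $b$ is up for at least half of the sign vectors. Match these vectors in pairs by flipping $s_a$. The two vertices in each pair are inequivalent. If $a'$ is a twin of $a$, Lemma~\ref{lem:mono}(c) shows that $\pi_a^t-\pi_{a'}^t$ takes different values at them. One of the values is nonzero, which is unfair. This proves the claim.

Suppose first that $\mu\equiv_{\tau'}z$, so that $\tau'=\tau$. If no round up to $\tau$ is split, then for all signs the estimates are invisible before $\tau$ and $\pi^\tau(x^\tau)=\pi^\tau(z)$ is unfair. Together with the claim, this gives $\rho(\mu)\ge1/4$.

Otherwise there are arms $a\ne b$ such that, with positive probability in round $\tau'$, the winner is $a$ at $\mu$ and $b$ at $z$. Suppose that $|\xi_j^{\tau'}|\ge\epsilon$ for each noisy $j\in\{a,b\}$. Then the box contains a point that agrees with $z$ in coordinates $a$ and $b$. Under these offers $b$ beats $a$ at that point, so round $\tau'$ is split.

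A sum $Y$ of $n$ independent signs has $\E Y^2=n$ and $\E Y^4\le3n^2$. The Paley--Zygmund inequality gives $\P[|Y|\ge\sqrt n/2]\ge3/16$. Each arm has at most $N$ samples, so each noisy arm independently has $|\xi_j^{\tau'}|\ge1/(8\sqrt N)=\epsilon$ with probability at least $3/16$. Hence $\rho(\mu)\ge\frac14(\frac3{16})^2\ge\frac1{128}$.
\end{proof}

\subsection{Instances That Cover an Interval of Margins}

The factor $k^2$ comes from two groups of arms. The first is a ladder of $\Theta(k)$ arms spaced $\Theta(\epsilon)$ apart. Neighbors on it might be tied, so all its arms must be equally likely. As a result, a lower arm that competes with the ladder rules out an interval of margins of length $\Theta(k\epsilon)$. The second group consists of $\Theta(k)$ lower arms, spread out so that their intervals are mostly different.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Call a reference run \emph{relevant} if it is regular and $y\le M<y+\Delta$.

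\paragraph{The case $3\le k\le7$.}
In instance $\mu^{(i)}$, arm $i$ is deterministic with mean $-y$ and all other arms are noisy with mean $0$. It is twinned because $k\ge3$. Fix a relevant run. Since $\Delta\le\epsilon$, there are arms $i,j$ and a round in which, with positive probability, the offer has favorite $i$, runner-up $j$ and margin below $y+\epsilon$. So $z=\mu^{(i)}+\epsilon\one_j$ is visible in some round. Let $\tau$ be the first one. Since $M\ge y$, the vector $\mu^{(i)}$ is always invisible. Lemma~\ref{lem:mono}(c) gives $\pi_j^\tau(z)>1/k\ge\pi_{j'}^\tau(z)$ for a twin $j'$ of $j$. By Lemma~\ref{lem:noise}, $\rho(\mu^{(i)})\ge1/128$. Summing \eqref{eq:risk} over $i$, we see that relevant runs have probability at most $7\cdot128\,\delta$.

\paragraph{The instances for $k\ge8$.}
Put
\[
h=\lfloor k/8\rfloor,\qquad d=k-2h,\qquad\gamma=\epsilon/3,\qquad w=h\gamma,\qquad W=dw .
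\]
Since $h\ge k/16$ and $d\ge3k/4$, we have $\Delta\le W/2$. Also $W\le\delta$, so all the rewards below are in range.

Choose a random \emph{layout}, independently of the reference run. It consists of a uniformly random set $U$ of $2h$ arms, and an independent uniform \emph{level} $\ell_i\in\{0,\dots,d\}$ for each $i\notin U$. The layout defines two vectors $z$ and $z'$. For $i\notin U$ let $z_i=z_i'=-y-\ell_iw$. In $z$, the $r$th arm of $U$ sits on \emph{rung} $r$, which has value $(r-h)\gamma$. To get $z'$, exchange the two halves of this ladder by adding $w$ to the lower $h$ arms and subtracting $w$ from the upper $h$. Thus each $u\in U$ has a \emph{high} value $\bar z_u\in(0,w]$ in one vector and the \emph{low} value $\bar z_u-w\le0$ in the other.

We partition the rungs into blocks in two ways. The first has blocks $\{1,2\},\{3,4\},\dots$. The second has blocks $\{2,3\},\{4,5\},\dots$, with each end rung added to the adjacent block. (For $h=1$, use the first partition twice.) Each block has two to four rungs, and any two consecutive rungs share a block in one of the partitions. A \emph{rounding} of $z$ or $z'$ is the instance obtained by choosing a partition, moving each arm of $U$ to the lowest rung of its block, and making exactly the arms of $U$ noisy. Each rounding is twinned and moves no arm by more than $3\gamma=\epsilon$.

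Fix a relevant run. We will show that, with probability at least $1/3072$ over the layout, one of the four roundings has risk at least $1/128$. Averaging \eqref{eq:risk} over layouts then shows that relevant runs have probability at most $4\cdot3072\cdot128\,\delta<2^{21}\delta$.

\paragraph{Step 1: a level that separates $z$ from $z'$.}
Consider an offer with favorite $i\notin U$, runner-up $j\in U$ and margin $m\in[y,y+W)$. We claim that there is a level $\ell$, depending only on the offer and $U$, such that the winners at $z$ and $z'$ differ whenever $\ell_i=\ell$.

Let $V=\max_{u\in U}(p_u+\bar z_u)-p_i$. Then $-m<V\le w-m$, so $-y-W<V\le w-y$. Hence some $\ell\in\{0,\dots,d\}$ satisfies
\[
V-w\le-y-\ell w<V .
\]
Let $\ell_i=\ell$, and look at the vector in which a given maximizer $u$ is high. Its score $p_i+V$ exceeds that of $i$. It also exceeds $p_j$, and therefore the score of every other arm outside $U$. So the winner is an arm of $U$ that is high in this vector and has score $p_i+V$. In the other vector this arm has score $p_i+V-w\le p_i+z_i$, and it loses to $i$. This proves the claim.

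\paragraph{Step 2: two events that force a large risk.}
Call arm $i$ \emph{exposed} in round $t$ if, with positive probability under $\D^t$, it is the favorite and the margin is below $y+W$. Let $\sigma$ be the first round by the end of which more than $k/2$ arms have been exposed, or $\sigma=T+1$ if there is none. Let $S$ be the set of arms not exposed before $\sigma$. Then $|S|\ge k/2$, and neither $\sigma$ nor $S$ depends on the layout. Consider the following events.
\begin{itemize}
\item[$\mathcal E_1$:] Some arm $i_0\in S\setminus U$ has level $d$.
\item[$\mathcal E_2$:] If $\sigma\le T$, then $z\not\equiv_tz'$ for some $t\le\sigma$. If $\sigma=T+1$, then $z$ or $z'$ is visible in some round.
\end{itemize}
Assume both, and let $\tau$ be the first round in which $z$ or $z'$ is visible.

Suppose that $z\not\equiv_\tau z'$. The vector $z'-z$ is supported on $U$ and sums to zero. By Lemma~\ref{lem:mono}(b), one of $\pi^\tau(z)$ and $\pi^\tau(z')$ is not constant on $U$. It gives different probabilities to two arms on consecutive rungs. These arms are tied in one of the roundings of that vector, and Lemma~\ref{lem:noise} applies.

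Suppose instead that $z\equiv_\tau z'$. Then $\mathcal E_2$ implies $\tau<\sigma$, so $i_0$ is not exposed in round $\tau$. When $i_0$ is the favorite, it therefore beats every arm whose value is at most $0$. Every arm has value at most $0$ in $z$ or in $z'$, and the winners at these two vectors agree. So $i_0$ almost surely wins at $z$ when it is the favorite, and $\pi_{i_0}^\tau(z)\ge1/k$. Since $z$ is visible, $\pi^\tau(z)$ is not uniform, by Lemma~\ref{lem:mono}(b). Some arm thus has probability below $1/k$. But $i_0$ has the smallest mean in each rounding, so $\pi^\tau(z)$ is unfair, and Lemma~\ref{lem:noise} applies again.

\paragraph{Step 3: the events have constant probability.}
For fixed $i\ne j$, the probability that $i\notin U$ and $j\in U$ is at least $\frac34\cdot\frac18=\frac3{32}$.

If $\sigma\le T$, fix a set $X$ of $h$ arms exposed by round $\sigma$. For each $i\in X$, fix a round up to $\sigma$ and an arm $j_i$ such that, with positive probability, the offer in that round has favorite $i$, runner-up $j_i$ and margin in $[y,y+W)$. Let $X'=\{i\in X:i\notin U,\ j_i\in U\}$. There are finitely many levels, so by Step~1 each $i\in X'$ has a level that forces $\mathcal E_2$. Given $U$, some $i\in X'$ receives its level with probability at least $1-(1-1/k)^{|X'|}\ge|X'|/(2k)$. The average of this over $U$ is at least $\frac3{32}\cdot\frac h{2k}\ge\frac3{1024}$.

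If $\sigma=T+1$, fix a round and arms $i,j$ such that, with positive probability, the offer has favorite $i$, runner-up $j$ and margin below $y+W/2$. Let $X=\{i\}$. With probability at least $3/64$ we have $i\notin U$, $j\in U$ and $\ell_i\ge d/2$. Under those offers $j$ then beats $i$ in the vector where $j$ is high, so $\mathcal E_2$ holds.

In both cases we have found a sub-event of $\mathcal E_2$, of probability at least $3/1024$, that depends only on $U$ and the levels in $X$. The set $S\setminus(U\cup X)$ has at least $k/8$ arms. Conditionally on that sub-event, one of them has level $d$ with probability at least $1-e^{-1/8}>1/9$. So $\P[\mathcal E_1\cap\mathcal E_2]\ge1/3072$.
\end{proof}

\section{Matching the Full Information Cost with $\tilde O(k)$ Unfair Rounds}\label{sec:few}

A number of unfair rounds that is nearly linear in $k$, and independent of $T$, removes the extra factor $k/\delta$.

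\begin{theorem}\label{thm:few}
For $k\ge3$ and $\delta\le1/2$ there is an $(O(k\log\log(k/\delta)),\delta)$-fair scheme with expected cost $O(\sqrt{k^3T\log(k/\delta)})$. Its expected regret is $O(\sqrt{k^3T\log(k/\delta)})+\delta T$.
\end{theorem}

\begin{theorem}\label{thm:fewlower}
There is an absolute constant $c>0$ such that, if $1\le g\le ck$, $\delta\le c$ and $T\ge k$, then every $(g,\delta)$-fair scheme has expected cost
\[
\Omega\Bigl(\min\Bigl\{T,\ \min\{k/g,\,1/\delta\}\sqrt{k^3T/\log k}\Bigr\}\Bigr)
\]
on some instance.
\end{theorem}

For example, let $\delta=1/k$ and $T\ge k^5$. To reach cost $O(\sqrt{k^3T\log k})$, it is sufficient to allow $O(k\log\log k)$ unfair rounds and necessary to allow $\Omega(k/\log k)$.

We prove Theorem~\ref{thm:fewlower} in Appendix~\ref{app}. For Theorem~\ref{thm:few}, we run \TP{} until the sample sizes are within a factor $\mathrm{poly}(k/\delta)$ of $T/k$. A few unfair sweeps cover the remaining range. Each sweep is a simplified form of the \textsc{FindChained} routine of \citet{K17}.

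\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\Lambda=40k^2/\delta$, and let $R$ be the largest integer with $2^R\le\sqrt{kT}/\Lambda^2$. If $R\ge1$, run phases $0,\dots,R-1$ of $\TP(\delta/2,R)$, and set $A=A_R$ and $m_0=n_R\ge kT/(4\Lambda^2)$. Otherwise $kT<4\Lambda^4$. In that case offer $1$ for a uniformly random arm until each arm has been chosen $k$ times, and set $A=[k]$ and $m_0=k$. The expected cost so far is $O(\sqrt{k^3T})$, by \eqref{eq:prefix} in the first case and by the bound $\min\{T,2k^2\}$ in the second. In both cases $m_0\ge k$ and $u_0:=T/(km_0)\le4\Lambda^4$.

Define $u_{s+1}=u_s^{3/4}$, and let $B$ be the first index with $u_B\le2$. Then $B=O(\log\log(k/\delta))$. Put
\[
m_s=\lceil T/(ku_s)\rceil,\qquad\kappa=\ln(4k(B+1)/\delta),\qquad\lambda_s=\sqrt{\kappa/m_s}.
\]
Stage $s=0,\dots,B$ has two parts. If $A$ ever becomes empty, we stop paying.
\begin{enumerate}
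\item \emph{Sweep.} Start with $S=\emptyset$. In step $j=0,1,\dots$, offer $5j\lambda_s$ for every arm of $A\setminus S$ and $0$ for the rest. If the agent chooses an arm of $A\setminus S$, add it to $S$. Stop when the agent chooses any other arm or when $S=A$. Replace $A$ by $S$.
\item \emph{Uniform play.} In each round offer $5k\lambda_s$ for one uniformly random arm of $A$. Continue until each has been drawn $m_{s+1}$ times, or to the horizon if $s=B$.
\end{enumerate}

All payments in stage $s$ are at most $5k\lambda_s$. By Lemma~\ref{lem:coupon}, stage $s<B$ has expected length $O(km_{s+1})$, and hence expected cost $O(u_s^{-1/4}\sqrt{\kappa k^3T})$. We have $\sum_{s<B}u_s^{-1/4}=O(1)$, because $u_{B-1}>2$ and $u_{s-1}=u_s^{4/3}$. Stage $B$ costs at most $5k\lambda_BT=O(\sqrt{\kappa k^3T})$. This proves the cost bound.

With probability at least $1-\delta$, the event $G$ holds (if \TP{} was used) and $e_i(m_s)\le\lambda_s$ for all $i$ and $s$. Assume this. We maintain three properties at the start of stage $s$:
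\begin{itemize}
\item $A$ contains $i^*$, and its arms have strictly larger means than all other arms;
\item each arm of $A$ has at least $m_s$ samples;
\item the estimates of the arms outside $A$ stay below that of $i^*$.
\end{itemize}
They hold for $s=0$, by Lemma~\ref{lem:good}.

Write $\lambda=\lambda_s$. During stage $s$ all estimates are at most $\mu^*+\lambda$, and that of $i^*$ is at least $\mu^*-\lambda$. Step $0$ adds an arm, and an arm added in step $j$ has gap at most $(5j+2)\lambda$. Suppose that the agent refuses in step $j\ge1$. Then each $a\in A\setminus S$ has $\hat\mu_a+5j\lambda\le\mu^*+\lambda$, so its gap is at least $(5j-2)\lambda$. The arms of $S$ have gaps at most $(5j-3)\lambda$. This preserves the first property. It also preserves the third, because the removed arms have gaps at least $3\lambda$.

After the sweep all gaps in $A$ are at most $(5k-3)\lambda$, so every offer of $5k\lambda$ is accepted. These rounds are uniform on $A$, hence fair, and they give the second property for stage $s+1$. Only the at most $k(B+1)$ sweep rounds can be unfair.

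Finally, on the event we assumed, the gap of the chosen arm never exceeds the bound that we used for that round's payment. The complement of the event adds at most $\delta T$ to the expected regret.
\end{proof}

\section{Conclusion and Open Questions}

A principal who sees only choices can keep a myopic agent fair in every round at a cost that grows as $\sqrt T$. With three or more arms, the missing information instead shows up in the dependence on $k$ and $\delta$. We leave three questions open.
\begin{enumerate}
\item What is the optimal cost with $g$ unfair rounds, for $1\le g\ll k$? In particular, for small constant $\delta$, does it remain $\tilde\Omega(\sqrt{k^5T})$ until $g$ is linear in $k$?
\item Does Theorem~\ref{thm:lower} extend to every fixed $\delta<1$?
\item Can random payment levels help in linear contextual bandits with stochastic contexts, if fairness is required only at the contexts that arrive?
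\end{enumerate}

\begin{thebibliography}{13}\small

\bibitem[Cesa-Bianchi et~al.(2013)]{C13}
N.~Cesa-Bianchi, O.~Dekel, and O.~Shamir. Online learning with switching costs and other adaptive adversaries. In \emph{NeurIPS}, 2013.

\bibitem[Deb and Banerjee(2026)]{DB26}
R.~Deb and A.~Banerjee. The cost of replicability in stochastic bandits. arXiv:2612.00944, 2026.

\bibitem[Esfandiari et~al.(2023)]{E23}
H.~Esfandiari, A.~Kalavasis, A.~Karbasi, A.~Krause, V.~Mirrokni, and G.~Velegkas. Replicable bandits. In \emph{ICLR}, 2023. arXiv:2210.01898.

\bibitem[Frazier et~al.(2014)]{F14}
P.~Frazier, D.~Kempe, J.~Kleinberg, and R.~Kleinberg. Incentivizing exploration. In \emph{EC}, pages 5--22, 2014.

\bibitem[Impagliazzo et~al.(2022)]{I22}
R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.

\bibitem[Joseph et~al.(2016)]{J16}
M.~Joseph, M.~Kearns, J.~Morgenstern, and A.~Roth. Fairness in learning: Classic and contextual bandits. In \emph{NeurIPS}, pages 325--333, 2016.

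\bibitem[Kannan et~al.(2017)]{K17}
S.~Kannan, M.~Kearns, J.~Morgenstern, M.~Pai, A.~Roth, R.~Vohra, and Z.~S. Wu. Fairness incentives for myopic agents. In \emph{EC}, pages 369--386, 2017. Theorem numbers refer to arXiv:1705.02321.

\bibitem[Komiyama et~al.(2024)]{Ko24}
J.~Komiyama, S.~Ito, Y.~Yoshida, and S.~Koshino. Replicability is asymptotically free in multi-armed bandits. arXiv:2402.07391, 2024.

\bibitem[Liu and Ratliff(2025)]{LR25}
J.~Liu and L.~J. Ratliff. Principal-agent bandit games with self-interested and exploratory learning agents. In \emph{ICML}, 2025. arXiv:2412.16318.

\bibitem[Perchet et~al.(2016)]{P16}
V.~Perchet, P.~Rigollet, S.~Chassang, and E.~Snowberg. Batched bandit problems. \emph{Annals of Statistics}, 44(2):660--681, 2016.

\bibitem[Scheid et~al.(2024)]{S24}
A.~Scheid, D.~Tiapkin, E.~Boursier, A.~Capitaine, E.~M. El~Mhamdi, E.~Moulines, M.~I. Jordan, and A.~Durmus. Incentivized learning in principal-agent bandit games. In \emph{ICML}, 2024. arXiv:2403.03811.

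\bibitem[Wang and Huang(2018)]{WH18}
S.~Wang and L.~Huang. Multi-armed bandits with compensation. In \emph{NeurIPS}, 2018. arXiv:1811.01715.

\bibitem[Zhang and Wang(2026)]{ZW26}
Q.~Zhang and W.~Wang. Attack-resistant uniform fairness for linear and smooth contextual bandits. arXiv:2602.04125, 2026.

\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
The averages $\bar X_{i,n}$ form a reverse martingale. Apply Doob's maximal inequality to $\exp(\eta(\bar X_{i,n}-\mu_i))$ for $n\ge N$, and then Hoeffding's lemma. This gives
\[
\P\Bigl[\sup_{n\ge N}(\bar X_{i,n}-\mu_i)>\lambda\Bigr]\le\exp\bigl(\eta^2/(8N)-\eta\lambda\bigr).
\]
Take $\eta=4N\lambda$, and treat the lower tail in the same way. Integrating over $\lambda$ bounds the mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupon}]
The waiting time $Y_j$ for item $j$ has mean $mq$ and variance at most $qm^2$. So $\E\max_jY_j\le mq+(\sum_j\operatorname{Var}Y_j)^{1/2}\le mq+\sqrt{qm^3}\le2mq$.
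\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
The set in (a) is an intersection of open or closed half-spaces. For (b), suppose that an offer has winner $i$ at $x$ and winner $j\ne i$ at $x'$. Then $x_i+p_i\ge x_j+p_j$ and $x'_j+p_j\ge x'_i+p_i$. Ties are broken in the same way at both points, so one of these inequalities is strict. Hence $x'_j-x_j>x'_i-x_i$, and taking expectations gives (b). For (c), raising $x_i$ can change the winner only to $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
The agent's rule gives
\[
\mu^*-\mu_{i^t}\le p^t_{i^t}+(\hat\mu^t_{i^t}-\mu_{i^t})+(\mu^*-\hat\mu^t_{i^*}).
\]
The first terms sum to at most $Q$. The second terms sum to at most $\sum_i\sum_{n\le T}|\bar X_{i,n}-\mu_i|$, which has expectation at most $k\sum_{n\le T}1/(2\sqrt n)\le k\sqrt T$.

For the third terms, call $r\in\{1,\dots,R\}$ \emph{accurate} if $e_i(n_r)\le2^{-r}/4$ for all $i$. Let $q$ be the first inaccurate index, or $R+1$ if there is none. We show by induction that in the phases before $q$, arm $i^*$ is never marked, and every marked arm has estimate below $\mu^*$ from then on.

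No arm is marked in phase $0$. In phase $r$ with $1\le r<q$, all estimates are at most $\mu^*+c_r/4$. If $a$ is marked, the winner was paid at least $c_r$ less than $a$, so $\hat\mu_a\le\mu^*-3c_r/4$. Hence $\mu_a\le\mu^*-c_r/2$, and all later estimates of $a$ are at most $\mu^*-c_r/4$. This completes the induction.

It follows that $\mu^*-\hat\mu^t_{i^*}\le2^{-r}\le\max_ip^t_i$ in each phase $r<q$, and that $\mu^*-\hat\mu^t_{i^*}\le2^{1-q}$ in all later rounds. By Lemma~\ref{lem:dev}, index $r$ is inaccurate with probability at most $2k\exp(-\Lambda^22^{(R-r)/2}/8)\le\exp(-2^{(R-r)/2})$. The third terms therefore have expected sum at most
\[
\E Q+T\sum_{r=1}^R2^{1-r}\exp(-2^{(R-r)/2})=\E Q+O(T2^{-R}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fewlower}]
The idea is that a scheme needs about $k$ trials to find one low arm, and a fraction of those trials must be unfair. We take $c$ sufficiently small, so $k\ge1/c$ is large. Put
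\[
L=\lfloor c\min\{k/g,1/\delta\}\rfloor\ge1,\qquad h=\lfloor k/4\rfloor,\qquad m=\lfloor k/100\rfloor,\qquad N=\lceil4T/k\rceil+k,
\]
\[
\gamma=\min\{1/(4Lh),\ (500N\ln k)^{-1/2}\},\qquad w=h\gamma,\qquad D=Lw\le1/4 .
\]
Then $D=\Omega(\min\{1,L\sqrt{k^3/(T\log k)}\})$, and it suffices to prove a bound of $\Omega(DT)$.

\paragraph{The instances.}
There are $h+1$ deterministic \emph{anchors}, with means $1/2-r\gamma$ for $0\le r\le h$. Each pair of consecutive anchors has a \emph{link}. This is a Bernoulli arm whose mean is that of one of the two anchors, chosen independently and uniformly. The remaining $f\ge k/3$ arms are deterministic \emph{floaters}. Probabilities below include the choice of the link means.

In the \emph{base placement}, all floaters have mean $1/2$. In placement $(i,\ell)$, where $1\le\ell\le L$, floater $i$ is lowered by $\ell w$. In placement $(i,\ell,j)$, another floater $j$ is also lowered by $w$, which ties it with the last anchor. A round is \emph{even} if all arms are equally likely, where we ignore arm $i$ in the last two kinds of placement. We run all placements with the same link rewards and the same randomness for the offers. We cut off a run as soon as some link has more than $N$ samples.

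\paragraph{Uneven rounds are rare.}
For each link, consider the log-likelihood ratio of its two possible means, given its first $N$ rewards. It is a sum of $N$ independent terms in $[-4\gamma,4\gamma]$, each with mean at most $6\gamma^2$ in absolute value. Call the rewards \emph{typical} if all these sums lie in $[-1,1]$. By Hoeffding's inequality this has probability at least $0.99$.

Condition on typical values of these rewards and on the randomness for the offers. This determines the run up to the cutoff, and leaves each link tied with each of its anchors with probability at least $1/4$. In an uneven round, either a floater differs in probability from an anchor tied with it, or a link differs from one of its anchors. So each uneven round is unfair with conditional probability at least $1/4$. Among $8g$ uneven rounds, the number of unfair ones has mean at least $2g$, and so it exceeds $g$ with probability at least $1/7$. Thus, for each placement,
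\begin{equation}\label{eq:uneven}
\P[\text{the rewards are typical and at least $8g$ rounds are uneven}]\le7\delta .
\end{equation}

\paragraph{The base run.}
Let $x^t$ be the estimates in the base run, and let $\equiv_t$ refer to its payment distributions. Floater $i$ is \emph{sensitive} in round $t$ if $x^t-D\one_i\not\equiv_tx^t$. It is \emph{busy} if it has at least $m$ sensitive rounds. It is \emph{caught} if it is chosen in one of its first $m$ sensitive rounds.

Let $\mathcal G$ be the event that the rewards are typical, fewer than $8g$ rounds are uneven, the run is not cut off, and at most $f/5$ floaters are caught. The first two conditions hold except with probability $0.01+7\delta$. When they hold, a cutoff requires some link to be chosen more than $4T/k+k/2$ times in even rounds. By comparison with $\mathrm{Bin}(T,1/k)$ and Chebyshev's inequality, this has probability at most $h/(6k)\le1/24$. The expected number of floaters caught in even rounds is at most $fm/k\le f/100$, so it exceeds $f/10$ with probability at most $1/10$. Fewer than $8g\le f/10$ are caught in uneven rounds. Hence $\P[\mathcal G]\ge3/4$.

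\paragraph{Few floaters are busy.}
Suppose that $\mathcal G$ holds and that more than $f/2$ floaters are busy. Then at least $3f/10$ are busy and not caught. So there are at least $f^2/25$ ordered pairs $(i,j)$ of distinct such floaters for which the $m$th sensitive round of $i$ is no later than that of $j$. Fix one pair. Up to the $m$th sensitive round of $i$, neither arm is chosen while it is sensitive. Lowering each of them by at most $D$ therefore almost surely leaves the payments and choices unchanged up to that round.

At least $m-8g$ of the first $m$ sensitive rounds of $i$ are even. Take one of them, with estimates $x$. Let $\ell\le L$ be least such that $v=x-\ell w\one_i$ is not equivalent to $x$, and let $v'=v-w\one_j$. We claim that this round is uneven in placement $(i,\ell)$ or in placement $(i,\ell,j)$.

Suppose that it is even in the first. Since $\pi_i(v)<1/k$, we get $\pi_j(v)>1/k=\pi_j(x)$. So, with positive probability, the offer has winner $j$ at $v$ and winner $i$ at $x$. By the choice of $\ell$, the winner at $v+w\one_i$ is then also $i$. At $v'$ both arms are $w$ lower than at $v+w\one_i$, so $i$ still beats $j$. Hence $v\not\equiv v'$. For any anchor $a$, Lemma~\ref{lem:mono}(c) gives $\pi_j(v')<\pi_j(v)=\pi_a(v)\le\pi_a(v')$, which proves the claim.

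Thus one of the $2L$ placements associated with $(i,j)$ has at least $(m-8g)/(2L)\ge8g$ uneven rounds. Summing \eqref{eq:uneven} over all pairs and their placements gives
\[
\P[\mathcal G\text{ holds and more than $f/2$ floaters are busy}]\le25\cdot2L\cdot7\delta\le1/4 .
\]

\paragraph{The cost.}
A floater chosen in a round in which it is not sensitive is almost surely paid at least $D$, because it would beat the other floaters even if it were lowered by $D$. The conditional expected cost of an even round is thus at least $D/k$ times the number of floaters that are not sensitive in it. With probability at least $1/2$, the event $\mathcal G$ holds and at least $f/2$ floaters are not busy. So the expected cost of the base run is at least
\[
\frac12\cdot\frac Dk\cdot\frac f2\,(T-m-8g)=\Omega(DT).
\]
The same bound holds for some fixed choice of the link means.
\end{proof}

\end{document}
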